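\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Pilm}{\Pi^l_m}
\newcommand{\haut}{\operatorname{ht}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\parthead}[1]{\bigskip\begin{center}\scshape\Large #1\end{center}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the sum formula for canonical bases of higher-level Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

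\begin{document}
\maketitle

\begin{abstract}
Yvonne proved that Uglov's canonical basis of a higher-level Fock space satisfies an analogue of the Jantzen sum formula. We give a short proof, valid for every multi-charge. To first order at $q=1$, the four ordering rules for $q$-wedge products become one rule, which slides two beads along their runners of an abacus. The derivative of the bar involution is then a telescoping sum, and its nonzero terms are exactly the terms of the Jantzen coefficients.
\end{abstract}

\section{Introduction}

The Weyl modules of the cyclotomic $v$-Schur algebras of Dipper, James and Mathas \cite{DJM} carry Jantzen filtrations, and these define a $q$-analogue $D(q)$ of the decomposition matrix. The sum formula of James and Mathas \cite{JM} can be written $D'(1)=J^{\lhd}D(1)$, where $J^{\lhd}$ is an integer matrix described by ribbons. Yvonne \cite{Y} conjectured that, for a dominant multi-charge, $D(q)$ is the matrix $\Delta(q)$ of Uglov's canonical basis \cite{U}. His main theorem is the identity
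\[
\Delta'(1)=J^{\prec}\Delta(1).
\]
It holds for every multi-charge, and $J^\prec=J^\lhd$ in the dominant case. Decomposition numbers have since been identified with values of Uglov's polynomials at $q=1$ \cite{RSVV,Lo,We}, and Shan \cite{Sh} has settled the graded statement in level one. We use none of these deeper results.

The identity follows from $A'(1)=2J^\prec$, where $A(q)$ is the matrix of the bar involution. This reduction goes back to Gabber and Joseph \cite{GJ}. It was applied to the level one Fock space of \cite{LT} by Ryom-Hansen \cite{Ry}, who also observed that only one correction term of the ordering rules can contribute at a time. In \cite{Y}, each entry of $A'(1)$ is computed separately. One shows that at most one sequence of straightening steps contributes, finds its parity by factoring a permutation into seven pieces, and compares with $J^\prec$ in twelve cases.

We keep the reduction and Ryom-Hansen's observation, but compute $A'(1)$ a column at a time. The point is to write each correction term so that \emph{both factors stay on their runners}, even if this leaves the term unordered. The four rules then have the same first-order form (Lemma~\ref{lem:first}). At $q=1$ the sign of a rearrangement depends only on the runners, so a correction term does not depend on the stage of the straightening at which it appears. The corrections simply add up, and they match the terms of the Jantzen coefficients one by one. No sequence has to be tracked, and one argument covers ribbons in the same component and in different components.

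An exact form of the ordering rules in which the factors keep their runners appears in Iijima's work \cite[Proposition 4.2]{I}; we derive the first-order form that we need directly. We write the Jantzen coefficients of \cite{JM} as sums over pairs of ribbons, as Lyle and Mathas do in \cite[\S2.3]{LM}. The only results quoted in the proof are Uglov's construction (Section~\ref{sec:fock}) and the classical description of ribbons by $\beta$-numbers (Lemma~\ref{lem:ribbon}).

\begin{notation}
Fix integers $n,l,m\geq1$ and a multi-charge $\bs=(s_1,\dots,s_l)\in\mZ^l$, and put $s=s_1+\dots+s_l$. The set of $l$-multi-partitions $\bl=(\lambda^{(1)},\dots,\lambda^{(l)})$ of $m$ is $\Pilm$. The symbol $\lhd$ denotes strict dominance between partitions, or multi-partitions, of the same size. The node $(i,j,d)$ in row $i$ and column $j$ of component $d$ has \emph{content} $s_d+j-i$. A \emph{ribbon} is a nonempty connected skew diagram, lying in one component, with no $2\times2$ square. Its \emph{head} is its node of least content, and its \emph{height} $\haut$ is its number of rows minus one.
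\end{notation}

\parthead{Part A: Statement of results}

\section{Statement of results}

\subsection{The Jantzen coefficients}

Let $\xi=\exp(2\pi\sqrt{-1}/nl)$, and let $\nu$ be the order of vanishing at $x=\xi$ on $\mC(x)$. As in \cite[\S2.2.1]{Y}, the parameters of the Schur algebra are $v=x^l$ and $Q_d=\xi^{nd}x^{ls_d-nd}$ for $1\leq d\leq l$. If a ribbon $\rho$ has head $(i,j,d)$, of content $p$, put
\[
z(\rho)=Q_dv^{j-i}=\xi^{nd}x^{lp-nd}.
\]

\begin{definition}\label{def:J}
For distinct $\bl,\bmu\in\Pilm$, let $K(\bl,\bmu)$ be the set of multi-partitions $\bk$ such that $\bl/\bk$ and $\bmu/\bk$ are both ribbons, and put
\begin{equation}\label{eq:J}
j_{\bl,\bmu}=\sum_{\bk\in K(\bl,\bmu)}(-1)^{\haut(\bl/\bk)+\haut(\bmu/\bk)}\;\nu\bigl(z(\bl/\bk)-z(\bmu/\bk)\bigr).
\end{equation}
Put $j_{\bl,\bl}=0$ and $J=(j_{\bl,\bmu})$. Given a partial ordering $<$ on $\Pilm$, the matrix $J^<$ keeps the entries of $J$ with $\bl<\bmu$ and has zeros elsewhere.
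\end{definition}

In \cite[\S3.4]{Y} the sum \eqref{eq:J} is written out in three cases. We check in Section~\ref{sec:compare} that the two definitions agree.

\subsection{Statement of theorems}

The multi-charge determines an ordering $\prec$ on $\Pilm$ (Section~\ref{sec:abaci}). It also determines the matrices $A(q)$ and $\Delta(q)$ of the bar involution and of the canonical basis in degree $m$ (Section~\ref{sec:bar}). The following statements are Theorems 2.8 and 2.11 of \cite{Y}.

\begin{thm}\label{thm:Delta}
For every multi-charge, $\Delta'(1)=J^\prec\Delta(1)$.
\end{thm}

\begin{thm}\label{thm:A}
For every multi-charge, $A(1)$ is the identity matrix and $A'(1)=2J^\prec$.
\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm:A} implies Theorem~\ref{thm:Delta}]
Bar invariance reads $\Delta(q)=A(q)\Delta(q^{-1})$. Its derivative at $q=1$ is $\Delta'(1)=2J^\prec\Delta(1)-\Delta'(1)$.
\end{proof}

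Theorem~\ref{thm:A} is proved in Part C. Along the way we recover the equality $J^\prec=J^\lhd$ for dominant multi-charges (Proposition~\ref{prop:dominant}).

\parthead{Part B: Tools for the proof of Theorem~\ref{thm:A}}

\section{Combinatorics of multi-partitions}

\subsection{Abaci and the ordering $\prec$}\label{sec:abaci}

Write each $k\in\mZ$ as
\[
k=c(k)+n(d(k)-1)+nl\,e(k),\qquad 1\leq c(k)\leq n,\quad 1\leq d(k)\leq l,\quad e(k)\in\mZ,
\]
and put $\phi(k)=c(k)+n\,e(k)$. We view $k$ as the position of \emph{abscissa} $\phi(k)$ on \emph{runner} $d(k)$ of an abacus. On each runner, $\phi$ is an increasing bijection onto $\mZ$.

If $a,b,i\in\mZ$ and $h=c(b)-c(a)+nli$, the definitions give
\begin{equation}\label{eq:slide}
\begin{gathered}
d(a+h)=d(a),\qquad d(b-h)=d(b),\qquad c(b-h)=c(a),\\
\phi(a+h)-\phi(a)=\phi(b)-\phi(b-h)=c(b)-c(a)+ni.
\end{gathered}
\end{equation}
For $a<b$ we put
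\[
H(a,b)=\{h\in\mZ\mid 0<h<b-a,\ \ h\equiv c(b)-c(a)\bmod nl\}.
\]

The set $B(\bl)\subset\mZ$ of \emph{beads} of a multi-partition $\bl$ consists, on each runner $d$, of the positions of abscissae $\lambda^{(d)}_i+s_d+1-i$ for $i\geq1$. All other positions are \emph{empty}. There is a unique partition $\widetilde\lambda$ with $B(\bl)=\{\widetilde\lambda_i+s+1-i\mid i\geq1\}$. By definition, $\bl\prec\bmu$ means $\widetilde\lambda\lhd\widetilde\mu$.

\subsection{$\beta$-numbers and ribbons}

The first lemma is classical; see \cite[Lemma 5.26]{Mat}.

\begin{lemma}\label{lem:ribbon}
The multi-partition $\bl$ is obtained from $\bk$ by adding a ribbon if and only if $B(\bl)$ is obtained from $B(\bk)$ by moving a bead $a$ to an empty position $a'>a$ of the same runner. The ribbon then lies in component $d(a)$, and its nodes have contents $\phi(a),\dots,\phi(a')-1$. Its height is the number of beads of that runner strictly between $a$ and $a'$.
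\end{lemma}

Let $\bl\neq\bmu$ in $\Pilm$ and $\bk\in K(\bl,\bmu)$. Lemma~\ref{lem:ribbon} gives bead moves $a\to a'$ from $\bk$ to $\bl$ and $b'\to b$ from $\bk$ to $\bmu$. The two ribbons have the same length $t$, so $a=b'$ or $a'=b$ would force $\bl=\bmu$. Hence the four positions are distinct, and
\begin{equation}\label{eq:four}
\begin{gathered}
B(\bmu)\setminus B(\bl)=\{a,b\},\qquad B(\bl)\setminus B(\bmu)=\{a',b'\},\\
\phi(a')-\phi(a)=\phi(b)-\phi(b')=t>0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:dom}
Let $\lambda,\mu$ be partitions and $p\in\mZ$. Suppose that $\{\lambda_i+p-i\mid i\geq1\}$ arises from $\{\mu_i+p-i\mid i\geq1\}$ by replacing two elements $a<b$ with two new elements that lie strictly between them and have sum $a+b$. Then $\lambda\lhd\mu$.
\end{lemma}

\begin{proof}
Clearly $|\lambda|=|\mu|$ and $\lambda\ne\mu$. Take the $i$ largest elements of the first set. If both new elements occur among them, replace these by $a$ and $b$; if just one occurs, replace it by $b$. We obtain $i$ elements of the second set, and the sum has not decreased. Thus $\lambda_1+\dots+\lambda_i\leq\mu_1+\dots+\mu_i$.
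\end{proof}

\subsection{Comparison with Yvonne's definition of $J$}\label{sec:compare}

This subsection only matches the two definitions. Let $\bl\ne\bmu$, $\rho=\bl/(\bl\cap\bmu)$ and $\rho'=\bmu/(\bl\cap\bmu)$. In \cite[\S3.4]{Y}, $j_{\bl,\bmu}$ is zero unless $\rho$ and $\rho'$ are ribbons. If they are ribbons in different components, it is the term $\bk=\bl\cap\bmu$ of \eqref{eq:J}. If they are ribbons in the same component, one adds the term given by $\rho\cup\rho''$ and $\rho''\cup\rho'$, where $\rho''\subset\bl\cap\bmu$ is the ribbon joining $\rho$ to $\rho'$.

These are exactly the terms of \eqref{eq:J}. Indeed, if $K(\bl,\bmu)$ is empty, both definitions give zero. Otherwise \eqref{eq:four} holds. If $a$ and $b$ lie on different runners, the two ribbons attached to any $\bk$ are disjoint, so $\bk=\bl\cap\bmu$. If they lie on one runner, the two pairs of abscissae have the same sum. After exchanging $\bl$ and $\bmu$ if necessary, they are $p_1,p_4$ for $\bmu$ and $p_2,p_3$ for $\bl$, with $p_1<p_2<p_3<p_4$. Then $K(\bl,\bmu)$ has two elements, whose beads are the common beads, $p_1$, and one of $p_3,p_2$. With $p_3$, the two ribbons have disjoint contents, so $\bk=\bl\cap\bmu$. Passing from $p_3$ to $p_2$ removes the ribbon with contents $p_2,\dots,p_3-1$, which is $\rho''$.

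\section{$q$-deformed higher-level Fock spaces}\label{sec:fock}

We state here the results of \cite{U} that we use.

\subsection{Wedge products and ordering rules}

The $\mC(q)$-space $\Lambda^s$ is spanned by the wedge products $u_{k_1}\wedge u_{k_2}\wedge\cdots$ with $k_i=s+1-i$ for large $i$. The \emph{ordered} products, those with $k_1>k_2>\cdots$, form a basis. We write $\ket\bl$ for the ordered product whose set of indices is $B(\bl)$.

Let $a\leq b$. Let $\gamma,\delta\in\{0,\dots,nl-1\}$ be the residues modulo $nl$ of $c(b)-c(a)$ and $n(d(b)-d(a))$, so that $b-a\equiv\gamma+\delta \pmod{nl}$. Put
\[
\theta(a,b)=(-q)^{[d(a)=d(b)]}\,q^{-[c(a)=c(b)]},
\]
where $[P]$ is $1$ if $P$ holds and $0$ otherwise. For $g\geq0$ and scalars $f_i$, put
\[
S_g(f_i)=\sum_i f_i\;u_{b-g-nli}\wedge u_{a+g+nli},
\]
the sum being over the $i\geq0$ with $0<g+nli<(b-a)/2$. The ordering rules \cite[Proposition 3.16]{U}, multiplied by $\theta(a,b)$, say that in any two adjacent places of a wedge product
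\begin{equation}\label{eq:rule}
\theta(a,b)\,u_a\wedge u_b=u_b\wedge u_a+(q-q^{-1})X,
\end{equation}
where
\[
X=\begin{cases}
0&\text{if }\gamma=\delta=0,\\
S_\gamma(q^{-2i})-S_\delta(q^{1-2i})&\text{if }\gamma>0,\ \delta=0,\\
S_\gamma(q^{2i-1})+S_\delta(q^{2i})&\text{if }\gamma=0,\ \delta>0,\\
S_\gamma(\alpha_i)+S_\delta(\alpha_i)+S_0(\alpha'_i)+S_{\gamma+\delta}(\alpha'_{i+1})&\text{if }\gamma>0,\ \delta>0.
\end{cases}
\]
Here
\[
\alpha_i=\frac{q^{2i+1}+q^{-2i-1}}{q+q^{-1}},\qquad \alpha'_i=\frac{q^{2i}-q^{-2i}}{q+q^{-1}}
\]
are Laurent polynomials, equal to $1$ and $0$ respectively at $q=1$. Taking $a=b$ gives $u_a\wedge u_a=0$. Repeated use of the rules expresses any wedge product in terms of ordered ones. Thus every wedge product lies in the $\mZ[q,q^{-1}]$-span $L$ of the ordered products.

\begin{remark}
In \cite[\S4.4]{Y} and \cite[\S3]{F} the rules are printed for wedge products rescaled by $(-1)^{\sharp\{i<j\,\mid\,d(k_i)<d(k_j)\}}$. We keep the unscaled products, with which $A(q)$ and $\Delta(q)$ are defined in \cite{Y}.
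\end{remark}

\subsection{The involution and the canonical basis}\label{sec:bar}

Let $\bmu\in\Pilm$ have beads $k_1>k_2>\cdots$, and let $r=|\widetilde\mu|$. The bar involution is semilinear for $q\mapsto q^{-1}$ and is given by
\begin{equation}\label{eq:bar}
\overline{\ket\bmu}=\Bigl(\prod_{1\leq i<j\leq r}\theta(k_j,k_i)\Bigr)\,
u_{k_r}\wedge\dots\wedge u_{k_1}\wedge u_{k_{r+1}}\wedge u_{k_{r+2}}\wedge\cdots
\end{equation}
(see \cite[Proposition 3.23 and \S4.4]{U}; we have written the scalar as a product over pairs). It preserves the span of the $\ket\bl$ with $\bl\in\Pilm$. This span has a unique basis of bar-invariant vectors $\mathcal G(\bmu)\in\ket\bmu+\sum_{\bl}q\,\mC[q]\ket\bl$, the \emph{canonical basis}. The matrices $A(q)$ and $\Delta(q)$ are defined by
\[
\overline{\ket\bmu}=\sum_{\bl\in\Pilm}A_{\bl,\bmu}(q)\ket\bl,\qquad
\mathcal G(\bmu)=\sum_{\bl\in\Pilm}\Delta_{\bl,\bmu}(q)\ket\bl .
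\]

\parthead{Part C: Proof of Theorem~\ref{thm:A}}

In Section~\ref{sec:J} we write $J^\prec$ as a signed count of moves of two beads. In Section~\ref{sec:first} the same moves appear in the ordering rules, and in Section~\ref{sec:proof} we add them up.

\section{The matrices $J^\prec$ and $J^\lhd$}\label{sec:J}

\subsection{Moves}

\begin{definition}\label{def:move}
A \emph{move} from $\bmu\in\Pilm$ is a triple $(a,b,h)$, where $a<b$ are beads of $\bmu$, $h\in H(a,b)$, and $a+h$, $b-h$ are distinct empty positions. Moving $b$ to $b-h$ turns $\bmu$ into a multi-partition $\bk$, and then moving $a$ to $a+h$ turns $\bk$ into a multi-partition $\bl$. We say that the move goes from $\bmu$ to $\bl$ and has \emph{sign} $(-1)^{\haut(\bl/\bk)+\haut(\bmu/\bk)}$.
\end{definition}

By \eqref{eq:slide} and Lemma~\ref{lem:ribbon}, $\bl/\bk$ and $\bmu/\bk$ are indeed ribbons, of the same length, so $\bl\in\Pilm$. By Lemma~\ref{lem:dom}, $\bl\prec\bmu$. Let $N_{\bl,\bmu}$ be the sum of the signs of the moves from $\bmu$ to $\bl$, and let $N=(N_{\bl,\bmu})$.

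\begin{prop}\label{prop:J}
We have $J=N+{}^tN$, and hence $J^\prec=N$.
\end{prop}

\begin{proof}
Let $\bl\neq\bmu$ and $\bk\in K(\bl,\bmu)$, with $a,a',b,b',t$ as in \eqref{eq:four}. The valuation attached to $\bk$ in \eqref{eq:J} is that of
\[
\xi^{nd}x^{lp-nd}-\xi^{nd'}x^{lp'-nd'},
\]
where $(p,d)=(\phi(a),d(a))$ and $(p',d')=(\phi(b'),d(b'))$. This vanishes at $\xi$ if and only if $p\equiv p'\pmod n$, that is, $c(a)=c(b')$. In that case the two exponents of $x$ differ, since their equality would give $nd\equiv nd'\pmod{nl}$ and then $a=b'$. A binomial with distinct exponents has only simple nonzero roots. So the valuation is $1$ if $c(a)=c(b')$, and $0$ otherwise.

Suppose that $c(a)=c(b')$. Then $t=\phi(b)-\phi(b')=c(b)-c(a)+ni$ for some $i\in\mZ$. Put $h=c(b)-c(a)+nli$. By \eqref{eq:slide} we have $a'=a+h$ and $b'=b-h$, and in particular $h>0$. If $a<b'$, then $(a,b,h)$ is a move from $\bmu$ to $\bl$ through $\bk$. If $b'<a$, then by symmetry $(b',a',h)$ is a move from $\bl$ to $\bmu$ through $\bk$. Conversely, a move in either direction is determined by its intermediate $\bk$, and $c(a)=c(b')$ holds for this $\bk$ by \eqref{eq:slide}. Thus the nonzero terms of \eqref{eq:J} are the signs of the moves between $\bl$ and $\bmu$.

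Finally, $N_{\bl,\bmu}=0$ unless $\bl\prec\bmu$, so $J^\prec=N$.
\end{proof}

\begin{example}
Let $n=3$, $l=2$, $\bs=(1,0)$ and $\bmu=((3),\emptyset)$, so that $B(\bmu)=\{7,0,-1,-2,\dots\}$. There are five moves, all with $b=7$:
\[
\begin{array}{c|ccccc}
(a,h)&(0,4)&(-1,5)&(-2,6)&(-3,4)&(-4,5)\\ \hline
\bl&((2),(1))&((1),(1^2))&(\emptyset,(1^3))&((2,1),\emptyset)&((1^3),\emptyset)\\
\text{sign}&+&-&+&+&-
\end{array}
\]
They give the second column of the matrix $J^\prec$ in \cite[Example 2.9]{Y}.
\end{example}

\subsection{Dominant multi-charges}

The next result is \cite[Proposition 5.12]{Y}, with the inequality oriented as in the examples and the proof given there. It is not needed for Theorem~\ref{thm:A}.

\begin{prop}\label{prop:dominant}
If $s_d-s_{d+1}\geq m$ for $1\leq d<l$, then $J^\prec=J^\lhd$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:J}, it suffices to show that $\bl\lhd\bmu$ whenever there is a move $(a,b,h)$ from $\bmu$ to $\bl$. Put $d=d(a)$ and $d'=d(b)$. If $d=d'$, apply Lemma~\ref{lem:dom} to that runner. If $d>d'$, a ribbon passes to a later component, so $\bl\lhd\bmu$.

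Suppose that $d<d'$, and let $t$ be the length of the ribbons. Since $a<b-h$ and $c(a)=c(b-h)$, we have $\phi(a)\leq\phi(b-h)$. For $\bk$, the position $a+h$ is empty and $b-h$ is a bead. Therefore
\[
s_d-|\kappa^{(d)}|<\phi(a)+t\leq\phi(b-h)+t\leq s_{d'}+|\kappa^{(d')}|+t.
\]
This gives $s_d-s_{d'}<|\bk|+t=m$, a contradiction.
\end{proof}

\section{The ordering rules to first order}\label{sec:first}

\begin{lemma}\label{lem:first}
The following hold in any two adjacent places of a wedge product.
\begin{itemize}
\item[\rm(i)] Modulo $(q-1)L$, two factors anticommute if they lie on the same runner and commute otherwise. In particular, a product with a repeated index lies in $(q-1)L$.
\item[\rm(ii)] For $a<b$ we have, modulo $(q-1)^2L$,
\[
\theta(a,b)\,u_a\wedge u_b\equiv u_b\wedge u_a+2(q-1)\sum_{h\in H(a,b)}u_{b-h}\wedge u_{a+h}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The value $\epsilon$ of $\theta(a,b)$ at $q=1$ is $-1$ if $d(a)=d(b)$ and $1$ otherwise. So (i) follows from \eqref{eq:rule} and $u_a\wedge u_a=0$.

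For (ii), since $q-q^{-1}\equiv2(q-1)$ modulo $(q-1)^2$, we only need $X$ modulo $(q-1)L$. Each of the four lines defining $X$ gives
\[
X\equiv S_\gamma(1)+\epsilon\,S_\delta(1).
\]
The sum $S_\gamma(1)$ supplies the terms with $h\in H(a,b)$ and $h<(b-a)/2$. Since $b-a\equiv\gamma+\delta \pmod{nl}$, the terms of $S_\delta(1)$ are the $u_{a+h}\wedge u_{b-h}$ with $h\in H(a,b)$ and $h>(b-a)/2$. By \eqref{eq:slide}, their factors lie on the runners of $a$ and $b$, so $\epsilon\,u_{a+h}\wedge u_{b-h}\equiv u_{b-h}\wedge u_{a+h}$ by (i). The term $h=(b-a)/2$, if present, is zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

Fix $\bmu\in\Pilm$, with beads $k_1>k_2>\cdots$. Let $r=|\widetilde\mu|$, and let $\kk$ be the word $k_1\cdots k_r$. The remaining beads are all the integers $\leq s-r$. For a word $w=w_1\cdots w_r$ of integers, put
\[
u(w)=u_{w_1}\wedge\dots\wedge u_{w_r}\wedge u_{k_{r+1}}\wedge u_{k_{r+2}}\wedge\cdots.
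\]
If $w$ is a rearrangement of $\kk$, let $\theta(w)$ be the product of the $\theta(a,b)$ over the pairs of letters $a<b$ with $a$ to the left of $b$. Let $w^{a,b,h}$ be the word obtained from $w$ by writing $a+h$ in place of $a$ and $b-h$ in place of $b$. By \eqref{eq:bar}, the vector $\theta(w)u(w)$ is $\overline{\ket\bmu}$ when $w$ is increasing, and it is $\ket\bmu$ when $w=\kk$.

\medskip\noindent\emph{Step 1: summing over the exchanges.}
Let $w'$ arise from $w$ by changing two adjacent letters $ab$, with $a<b$, into $ba$. Then $\theta(w)=\theta(a,b)\theta(w')$, so Lemma~\ref{lem:first}(ii) gives, modulo $(q-1)^2L$,
\[
\theta(w)u(w)-\theta(w')u(w')\equiv2(q-1)\sum_{h\in H(a,b)}\theta(w')\,u\bigl((w')^{a,b,h}\bigr).
\]
By \eqref{eq:slide}, the words $w'$ and $(w')^{a,b,h}$ have the same runner in each place. The permutation of places that sorts $w'$ into $\kk$ takes $(w')^{a,b,h}$ to $\kk^{a,b,h}$. By Lemma~\ref{lem:first}(i), it produces the same sign on both words, namely the value of $\theta(w')$ at $q=1$. Hence
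\[
\theta(w')\,u\bigl((w')^{a,b,h}\bigr)\equiv u(\kk^{a,b,h})\pmod{(q-1)L},
\]
and the right-hand side does not depend on $w'$.

Now pass from the increasing word to $\kk$ by such exchanges. Each pair of letters is exchanged exactly once. The differences telescope, and we get
\begin{equation}\label{eq:main}
\overline{\ket\bmu}\equiv\ket\bmu+2(q-1)\sum_{a<b}\ \sum_{h\in H(a,b)}u(\kk^{a,b,h})\pmod{(q-1)^2L},
\end{equation}
where $a$ and $b$ run over the letters of $\kk$.

\medskip\noindent\emph{Step 2: identifying the terms.}
We compute $u(\kk^{a,b,h})$ modulo $(q-1)L$. Both $a+h$ and $b-h$ lie strictly between $a$ and $b$. So if $(a,b,h)$ is not a move, the word $\kk^{a,b,h}$ has a repeated letter and the term vanishes.

Suppose that $(a,b,h)$ is a move to $\bl$ through $\bk$. To sort the word, first carry $b-h$ to the right, past the beads of $\bmu$ between $b-h$ and $b$. Then carry $a+h$ to the left, past the beads of $\bk$ between $a$ and $a+h$. Only beads on the runner of the travelling letter produce a sign. By Lemma~\ref{lem:ribbon},
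\[
u(\kk^{a,b,h})\equiv(-1)^{\haut(\bmu/\bk)+\haut(\bl/\bk)}\ket\bl\pmod{(q-1)L}.
\]

Every move from $\bmu$ occurs in \eqref{eq:main}. Indeed, its target satisfies $|\widetilde\lambda|=r$, so all integers $\leq s-r$ are beads of $\bl$. As $a$ and $b$ are not beads of $\bl$, they are letters of $\kk$.

Thus \eqref{eq:main} says that $A(q)\equiv I+2(q-1)N$ modulo $(q-1)^2$. Since $N=J^\prec$ by Proposition~\ref{prop:J}, this proves Theorem~\ref{thm:A}, and with it Theorem~\ref{thm:Delta}. \qed

\end{document}
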